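# A Lindemann–Weierstrass theorem for generalized hypergeometric $G$-functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F$ be an irreducible hypergeometric series ${}_rF_{r-1}$ with rational parameters and large monodromy. We prove that the $\ell$-adic Galois representations attached to $F$ are as large and as mutually independent as possible on three kinds of sets:

- the points $\alpha_1/\beta,\ldots,\alpha_m/\beta$, for all but finitely many $\beta$ of bounded degree;
- a subset of density one of $\mathbb Q\cap(0,1/2)$;
- for series of Calabi–Yau type, all algebraic points of bounded degree in the unit disc with a large prime in the numerator.

This result is unconditional. Granting the period orbit theorem announced by OpenAI in December 2026, we deduce that the values of $F$ and its derivatives at all points of such a set are jointly algebraically independent, as far as the functions themselves allow. The main ingredient in the Calabi–Yau case is a non-vanishing invariant of the $p$-adic monodromy operator and the Hodge filtration, which determines the point.

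## 1. Introduction

The theorems of Lindemann–Weierstrass and Siegel–Shidlovskii describe the algebraic relations among values of $E$-functions at algebraic points. Finding their analogues for $G$-functions is a problem going back to Siegel.

The general results of Galochkin [Ga], Bombieri [Bo] and D. V. and G. V. Chudnovsky [CC] exclude relations of bounded degree at a point close to the origin. David, Hirata-Kohno and Kawashima [DHK] obtained the linear independence of contiguous hypergeometric values at $m$ points $\alpha_i/\beta$ over a number field. In these theorems the required smallness increases with the degree of the relation and with the number of points. Baldi, Binyamini and Urbanik [BBU] recently excluded relations of bounded degree among periods on a set of density one. For algebraic independence, the classical result is that of Chudnovsky and André [An], on two values of Gauss functions attached to an elliptic curve.

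In December 2026, OpenAI [Op] announced that algebraic relations among periods are preserved by the $\ell$-adic monodromy group. This statement is called (O) below. It turns Siegel's problem for hypergeometric functions into a question on Galois representations, which is the subject of this article.

For points moving along one curve, such as $\alpha_1/\beta,\ldots,\alpha_m/\beta$, the answer follows quickly from the open image theorem of Cadoret and Tamagawa [CT]. A theorem of Lindemann–Weierstrass type needs more, since it concerns infinitely many unrelated points at once. One must exclude all "isogenies" between two fibres, and [CT] does not apply to the two-dimensional space of pairs. We do this in two ways.

- For general parameters, ramification places an isogenous pair on a cubic surface, where Heath-Brown's bound [HB] applies. The counting resembles that used for values of binary forms in [SX].
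- Near a point of maximal unipotent monodromy, we recover the point from its local $p$-adic representation. Distinguishing Galois representations by the variation of the Hodge filtration is an idea of Lawrence and Venkatesh [LV]. Our invariant is modelled on the Yukawa coupling, as treated by Deligne [D2].

The limits of the result are as follows. Theorem 2.2, on Galois representations, is unconditional. Theorem 2.1, on values, depends on (O). Our formulation of (O) follows the secondary accounts [Is], [Li], and we have not verified [Op], so we keep (O) as an explicit hypothesis. Unlike [DHK], we obtain no independence measure and no statement on $p$-adic values.

## 2. Notations and main result

We regard $\overline{\mathbb Q}$ as a subfield of $\mathbb C$. Let $r\ge2$ and $a_1,\ldots,a_r,b_1,\ldots,b_{r-1}\in\mathbb Q$, and put $b_r=1$. Assume that $b_j\notin\mathbb Z_{\le0}$ and $a_i-b_j\notin\mathbb Z$ for $1\le i,j\le r$. Put $\theta=z\,d/dz$ and

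$$F(z)=\sum_{k\ge0}\frac{(a_1)_k\cdots(a_r)_k}{(b_1)_k\cdots(b_r)_k}z^k,\qquad \mathcal L=\prod_{j=1}^r(\theta+b_j-1)-z\prod_{i=1}^r(\theta+a_i).$$

The operator $\mathcal L$ is irreducible and annihilates $F$.

Let $G$ be the identity component of the Zariski closure of its monodromy group. We assume throughout that

$$G=\mathrm{SL}_r,\qquad G=\mathrm{Sp}_r,\qquad\text{or}\qquad G=\mathrm{SO}_r\ \text{ with } r\ne2,4.$$

By [BH, Theorem 6.5], this covers every primitive infinite monodromy group except those of type $\mathrm{SO}_4$. The Lie algebra $\mathfrak g$ of $G$ is simple.

Put $\rho=r-1$ in the orthogonal case and $\rho=r$ otherwise. This is the transcendence degree over $\mathbb C(z)$ of the field generated by $F$ and its derivatives.

Fix a prime $\ell$ and an isomorphism $\overline{\mathbb Q}_\ell\simeq\mathbb C$. Let $X$ be a smooth variety, possibly disconnected, over a number field $K\subset\mathbb C$. Let $M_\ell$ be the identity component of the Zariski closure of the image of $\mathrm{Gal}(\overline{\mathbb Q}/K)$ acting on $H^n_{\mathrm{et}}(X_{\overline{\mathbb Q}},\overline{\mathbb Q}_\ell)\simeq H^n(X(\mathbb C),\mathbb C)$.

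**Hypothesis (O).** *For all such $X$ and $n$, let $\gamma_i\in H_n(X(\mathbb C),\mathbb Q)$ and $\omega_j\in H^n_{\mathrm{dR}}(X/K)$. A polynomial over $\overline{\mathbb Q}$ that vanishes at the periods $\langle\gamma_i,\omega_j\rangle$ also vanishes at the numbers $\langle\gamma_i,g\omega_j\rangle$, for every $g\in M_\ell(\mathbb C)$.*

It suffices to have (O) for one choice of $\ell$ and of the isomorphism. It is also a consequence of Grothendieck's period conjecture.

**Theorem 2.1.** *Assume* (O). *The numbers*

$$\theta^sF(\xi)\qquad(\xi\in\Xi,\ 0\le s<\rho)$$

*are algebraically independent over $\overline{\mathbb Q}$ for each of the following sets $\Xi$.*

*(i) $\Xi=\{\alpha_1/\beta,\ldots,\alpha_m/\beta\}$. Here $d\ge1$ and distinct non-zero algebraic numbers $\alpha_1,\ldots,\alpha_m$ are given, and $\beta$ is any algebraic number of degree at most $d$ with $|\beta|>\max|\alpha_i|$, outside a finite set.*

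*(ii) $\Xi$ is a suitable subset of $\mathbb Q\cap(0,1/2)$ which omits only $O(H^{2-1/200})$ of the fractions in this interval with denominator at most $H$.*

*(iii) Suppose that $r\ge4$, $r\neq7$, all $b_j=1$, all $a_i\in(0,1)$, and the multiset $\{a_i\}$ is stable under $a\mapsto1-a$. Given $d\ge1$, there is a constant $p_0$ for which one may take $\Xi$ to be the set of all algebraic $\xi$ of degree at most $d$, with $0<|\xi|<1$, having positive valuation at some prime ideal of residue characteristic $>p_0$. If all $a_i=1/2$, a non-zero valuation suffices.*

In (iii) the assumption on $G$ is automatic by [BH]: $G=\mathrm{Sp}_r$ for even $r$ and $G=\mathrm{SO}_r$ for odd $r$. This case includes the fourteen hypergeometric families of Calabi–Yau threefolds. For example, under (O) the numbers

$$\sum_{k\ge0}k^s\binom{2k}{k}^4\Bigl(\frac{\xi}{256}\Bigr)^k\qquad(0\le s\le3)$$

are jointly algebraically independent, as $\xi$ runs over all non-zero rationals in $(-1,1)$ outside a finitely generated multiplicative group.

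The contiguous values in [DHK] are obtained from the $\theta^sF(\alpha_i/\beta)$ by an invertible triangular transformation. Thus, when $\rho=r$, part (i) makes those $rm$ complex numbers algebraically independent, and the points need not be close to the origin. In (ii) one cannot take the whole interval $(-1,1)$, because of identities such as Pfaff's transformation.

In Section 3 we attach to each algebraic $\xi\ne0,1$ an $r$-dimensional $\ell$-adic Galois representation $V_\xi$, on which $G$ acts. Call a set $\Xi$ *independent* if, for all distinct $\xi_1,\ldots,\xi_m\in\Xi$, the Zariski closure of the Galois image in $\prod\mathrm{GL}(V_{\xi_i})$ contains $G^m$. Call $\xi$ *generic* if $\{\xi\}$ is independent. These notions do not change when the number field is enlarged.

**Theorem 2.2.** *Without assuming* (O), *each set described in* (i), (ii) *and* (iii) *is independent.*

Section 3 constructs the representations and reduces independence to a question on pairs. Section 4 introduces the local invariant and proves its non-vanishing. Section 5 contains the estimates, and Section 6 the proofs of the two theorems.

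## 3. Galois representations of generalized hypergeometric functions

### 3.1. Preliminaries

Let $h_0,h_1,h_\infty$ be the local monodromies of the dual of the local system of solutions of $\mathcal L$. By [BH, §§2–3]:

- $h_0$ and $h_\infty$ have exactly one Jordan block for each class of the $b_j$, respectively the $a_i$, modulo $\mathbb Z$;
- $h_1-1$ has rank one.

In particular, none of the three is scalar.

A nilpotent endomorphism is called *regular* if it has a single Jordan block. We shall use the following published results.

**(A)** [CT, Theorem 1.1]. Consider an $\ell$-adic representation of the fundamental group of a smooth geometrically connected curve over a number field. Suppose that the image of the geometric fundamental group has a perfect Lie algebra. Then, for all but finitely many points of bounded degree, the Galois image at the point is open in the whole image.

**(B)** [K1, §§11.5–11.6]. A semisimple subalgebra of $\mathfrak{sl}_r$ containing a regular nilpotent is one of $\mathfrak{sl}_2$ (acting by $\mathrm{Sym}^{r-1}$), $\mathfrak{sl}_r$, $\mathfrak{sp}_r$, $\mathfrak{so}_r$ ($r$ odd) and $\mathfrak g_2$ ($r=7$).

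**(C)** [HB, Theorem 10]. A smooth cubic surface over $\mathbb Q$ has $O_\varepsilon(H^{52/27+\varepsilon})$ rational points of height at most $H$ outside its lines. The implied constant does not depend on the surface.

### 3.2. Construction of the representations

Let $N$ be the least common denominator of the parameters, and put $E=\mathbb Q(\mu_N)$. All number fields over which we consider Galois actions will contain $E$. Let $X_z$ be the étale $\mu_N$-cover

$$y^N=\prod_{i<r}x_i^{Na_i}(1-x_i)^{N(b_i-a_i)}\cdot(1-zx_1\cdots x_{r-1})^{-Na_r}$$

of the open subset of $\mathbb A^{r-1}$ where $x_i\ne0,1$ and $zx_1\cdots x_{r-1}\ne1$. Put

$$\omega=\omega_z=y\prod_{i<r}\frac{dx_i}{x_i(1-x_i)}.$$

Let $\chi$ be the character by which $\mu_N$ acts on $\omega$, and put $\mathcal H_z=H^{r-1}(X_z)^\chi$. For an embedding $\mu:E\to\overline{\mathbb Q}_p$, denote the $p$-adic realization of $\mathcal H_\xi$ by $V_{\xi,\mu}$. The isomorphism fixed in Section 2 gives an embedding $\lambda:E\to\overline{\mathbb Q}_\ell$, and we put $V_\xi=V_{\xi,\lambda}$.

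By construction $\mathcal H$ is a multiplicative convolution of $r$ hypergeometric sheaves of rank one. Katz's theory [K2, §5.3 and Theorem 8.4.2] and the trace formula give the following facts.

**(D)** The $\mathcal H_z$ form a local system of rank $r$ on $\mathbb P^1\setminus\{0,1,\infty\}$, pure of weight $r-1$, and $H^{r-1}_c(X_z)^\chi\to\mathcal H_z$ is bijective. For fixed $\xi$, the characteristic polynomials of almost all Frobenius elements on $V_{\xi,\mu}$ lie in $E[T]$ and do not depend on $\mu$.

Over a dense open set $U\subset\mathbb P^1\setminus\{0,1,\infty\}$, choose a smooth projective compactification $\overline X_z$ whose boundary is a relative normal crossings divisor. By (D), the map $H^{r-1}(\overline X_z)\to\mathcal H_z$ is surjective.

**Lemma 3.1.** *For $|z|<1$ there is a class $\gamma_z\in H_{r-1}(X_z(\mathbb C),\mathbb Z)$ such that*

$$\langle\gamma_z,\theta^s\omega\rangle=\kappa\,\theta^sF(z),\qquad\kappa=\langle\gamma_0,\omega_0\rangle\ne0.$$

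*The dual of $\mathcal H$ is the local system of solutions of $\mathcal L$. One has $\mathcal L\omega=0$, and $\omega,\ldots,\theta^{r-1}\omega$ is a basis of $\mathcal H_z$ for every $z\ne0,1$.*

*Proof.* Take a product of Pochhammer contours around $[0,1]$ on which $|zx_1\cdots x_{r-1}|<1$. It lifts to a cycle $\gamma_z$ on $X_z$. Expanding $(1-zx_1\cdots x_{r-1})^{-a_r}$ gives the formula. Up to a root of unity,

$$\kappa=\prod_{i<r}(1-e^{2\pi\sqrt{-1}\,a_i})(1-e^{2\pi\sqrt{-1}\,(b_i-a_i)})\frac{\Gamma(a_i)\Gamma(b_i-a_i)}{\Gamma(b_i)}\ne0.$$

Since $\mathcal L$ is irreducible, the analytic continuations of $F$ span its $r$-dimensional solution space. Pairing with $\omega$ therefore identifies the dual of $\mathcal H$ with that space. The last assertion is the non-vanishing of the Wronskian at ordinary points. ∎

Thus $G$ is the connected geometric monodromy group of $V_{\xi,\mu}$, and the Galois group normalizes it. We write $\mathfrak g_\xi$ for $\mathfrak g$ with the resulting Galois action.

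Let $S$ be a finite set of primes, containing the divisors of $N\ell$, such that the $\lambda$-adic sheaf $\mathcal H$ is lisse on $\mathbb P^1\setminus\{0,1,\infty\}$ over $\mathcal O_E[1/S]$.

**Lemma 3.2.** *Let $\xi\in K\setminus\{0,1\}$, and let $\mathfrak p$ be a prime of $K$ not above $S$. If $\xi\not\equiv0,1,\infty\pmod{\mathfrak p}$, then $V_\xi$ is unramified at $\mathfrak p$. If $\xi$ meets $s\in\{0,1,\infty\}$ at $\mathfrak p$ with multiplicity $e$, then the image of inertia is topologically generated by a conjugate of $h_s^e$.*

*Proof.* The first assertion is clear. The boundary is a relative normal crossings divisor whose generic points have characteristic zero, so the sheaf is tame along it. By Abhyankar's lemma [SGA1, XIII, §5], near the reduction of $s$ the monodromy factors through the group of Kummer covers of a local equation of $s$. That equation has valuation $e$ at $\xi$. Hence inertia at $\mathfrak p$ maps onto the $e$-th powers in this group. ∎

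**Lemma 3.3.** *Fix $\mu$. Suppose that $\xi_1,\ldots,\xi_m\in K$ are generic but not independent for $\mu$. Then for some $i\ne j$ there is a $\mathrm{Gal}(\overline{\mathbb Q}/K)$-equivariant isomorphism of Lie algebras $\mathfrak g_{\xi_i}\simeq\mathfrak g_{\xi_j}$. If $G=\mathrm{Sp}_r$, or $G=\mathrm{SO}_r$ with $r$ odd, then $V_{\xi_i,\mu}$ is a twist of $V_{\xi_j,\mu}$ by a character.*

*Proof.* Let $\mathfrak h$ be the derived Lie algebra of the Zariski closure of the Galois image. The normalizer of $\mathfrak g$ in $\mathfrak{gl}_r$ is the sum of $\mathfrak g$ and the scalars. Therefore $\mathfrak h\subset\bigoplus\mathfrak g_{\xi_i}$, and $\mathfrak h$ is a proper subalgebra that surjects onto each factor.

Since $\mathfrak g$ is simple, the Goursat–Ribet lemma shows that the projection of $\mathfrak h$ to some pair of factors is the graph of an isomorphism. The whole Galois group normalizes $\mathfrak h$, so this isomorphism is equivariant.

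In the last two cases every automorphism of $\mathfrak g$ is inner. The isomorphism is then conjugation by a linear map $V_{\xi_i,\mu}\to V_{\xi_j,\mu}$. By Schur's lemma, this map commutes with the Galois action up to scalars. ∎

## 4. Non-vanishing of a local invariant

In this section the parameters are as in Theorem 2.1 (iii). Put $n=\lfloor r/2\rfloor$.

Let $D$ be an $r$-dimensional vector space with a regular nilpotent endomorphism $\mathcal N$. Let $\Phi_0\subset\cdots\subset\Phi_{r-1}=D$ be a full flag such that

$$\Phi_j\oplus\mathcal N^{j+1}D=D\qquad(0\le j<r).\tag{1}$$

Then $\Phi_j\cap\mathcal N^jD$ is a line. A basis vector $e_j$ of this line generates $\mathcal N^jD$ under $\mathcal N$. Since $\mathcal N^3e_{n-2}\ne0$, there are unique scalars $x,y$ such that

$$e_{n-1}\ \text{ is proportional to }\ (\mathcal N+x\mathcal N^2+y\mathcal N^3+\cdots)\,e_{n-2}.\tag{2}$$

Replacing $\mathcal N$ by $c^{-1}\mathcal N$ replaces $(x,y)$ by $(cx,c^2y)$. When $y\ne0$, the number

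$$J=x^2/y$$

therefore depends only on the flag and on the line spanned by $\mathcal N$. We shall compute $J$ for the Hodge flag and Fontaine's monodromy operator.

### 4.1. First step

**Lemma 4.1.** *For $z\in U$, the Hodge filtration of $\mathcal H_z$ is*

$$\mathrm{Fil}^{r-1-j}=\Phi_j:=\langle\omega,\theta\omega,\ldots,\theta^j\omega\rangle\qquad(0\le j<r).$$

*Proof.* Put $\phi_i(x)=|x/(1-x)|^{2a_i}$ for $i<r$, and $\phi_r(x)=|1-x|^{-2a_r}$. Up to a constant, the squared $L^2$ norm of $\omega_z$ is the integral of

$$\phi_r(zx_1\cdots x_{r-1})\prod_{i<r}\phi_i(x_i)$$

against Haar measure on $(\mathbb C^\times)^{r-1}$.

For small $\eta>0$, the functions $|x|^{-\eta}\phi_i$ $(i<r)$ and $|x|^\eta\phi_r$ are integrable on $\mathbb C^\times$. By Fubini's theorem, $\omega_z$ is square integrable for almost all $z$, and so extends holomorphically to $\overline X_z$. By continuity, $\omega_z\in\mathrm{Fil}^{r-1}$ for all $z\in U$.

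Griffiths transversality gives $\Phi_j\subset\mathrm{Fil}^{r-1-j}$. Since all $b_j=1$, the $r$ Hodge numbers of $\mathcal H$ are equal to one [Fe, Theorem 1]. The dimensions then agree by Lemma 3.1. ∎

### 4.2. Second step

Let $\nabla$ be a regular connection over $k((t))$ with unipotent monodromy, where $k$ has characteristic zero. It has a unique lattice on which the residue of $\nabla_{t\,d/dt}$ is nilpotent. There is a unique horizontal endomorphism $\mathcal N(t)$ of this lattice whose value at $0$ is the residue. It commutes with horizontal maps. Pulling back by a map with ramification index $e$ multiplies it by $e$.

For $\mathcal H$ this endomorphism is explicit. In $(\mathbb Q[\epsilon]/\epsilon^r)[[z]]$ put

$$c_k(\epsilon)=\frac{\prod_i(a_i+\epsilon)_k}{(1+\epsilon)_k^{\,r}},\qquad u_j=\sum_{k\ge0}(k+\epsilon)^jc_k(\epsilon)z^k\quad(0\le j<r).\tag{3}$$

One has $\mathcal L(z^\epsilon u_0)=\epsilon^rz^\epsilon=0$ and $u_j\equiv\epsilon^j\pmod z$. Hence $\theta^j\omega\mapsto u_j$ identifies the formal completion of $\mathcal H$ at $0$ with the module on which $\theta$ acts as $\theta+\epsilon$. Under this identification,

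$$\mathcal N(z)=\text{multiplication by }\epsilon,\qquad\Phi_j=\langle u_0,\ldots,u_j\rangle.\tag{4}$$

Condition (1) holds over $\mathbb Q[[z]]$, so (2) defines power series $x(z)$ and $y(z)$.

### 4.3. Third step

Write

$$B(w)=\prod_{i=1}^r\bigl(a_i+(1-a_i)w\bigr)=\sum_kB_kw^k,\qquad\delta=B_n-B_{n-1}.$$

Put $\nu=2$ if $r$ is even and $\nu=1$ if $r$ is odd.

**Proposition 4.2.** *We have $\delta>0$ and*

$$x(z)=\delta z+O(z^2),\qquad y(z)=-\nu\delta z+O(z^2).$$

*Proof.* Let $c_{j,k}$ be the coefficient of $\epsilon^{j+k}$ in $(1+\epsilon)^jc_1(\epsilon)$. Eliminating the terms of degree less than $j$ from $u_j$ and normalizing gives

$$e_j=\epsilon^j\Bigl(1+z\sum_{k\ge1}c_{j,k}\epsilon^k+O(z^2)\Bigr).$$

Consequently

$$x'(0)=c_{n-1,1}-c_{n-2,1},\qquad y'(0)=c_{n-1,2}-c_{n-2,2}.$$

Put $w=\epsilon/(1+\epsilon)$, so that $c_1(\epsilon)=B(w)$. Then

$$c_{j,k}=\operatorname*{Res}_{\epsilon=0}\frac{(1+\epsilon)^jB(w)}{\epsilon^{j+k+1}}\,d\epsilon=\operatorname*{Res}_{w=0}\frac{(1-w)^{k-1}B(w)}{w^{j+k+1}}\,dw.$$

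Thus $c_{j,1}=B_{j+1}$ and $c_{j,2}=B_{j+2}-B_{j+1}$, which gives

$$x'(0)=\delta,\qquad y'(0)=B_{n+1}-2B_n+B_{n-1}.$$

The symmetry $a\mapsto1-a$ gives $B_k=B_{r-k}$. So $B_{n+1}$ equals $B_{n-1}$ for even $r$ and $B_n$ for odd $r$. In both cases $y'(0)=-\nu\delta$.

Finally, $B$ has positive coefficients and real roots, so Newton's inequality gives $B_n^2>B_{n-1}B_{n+1}$. In both cases this implies $\delta>0$. ∎

### 4.4. Last step

Let $\sigma:\overline{\mathbb Q}\to\overline{\mathbb Q}_p$ be an embedding, with $|p|_p=1/p$, and put $\mu=\sigma|_E$. We omit $\sigma$ from the notation.

Let $V$ be a semistable representation of $\mathrm{Gal}(\overline{\mathbb Q}_p/L)$, where $L/\mathbb Q_p$ is finite and contains the coefficient field $\Lambda$. Put

$$D(V)=(V\otimes_\Lambda B_{\mathrm{dR}})^{\mathrm{Gal}(\overline{\mathbb Q}_p/L)}.$$

This space carries a filtration and Fontaine's monodromy operator, and $D$ is an exact tensor functor. We enlarge $\Lambda$ and $L$ whenever necessary.

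We use the de Rham and semistable comparison theorems of [Ts] and [Be]. They are functorial in the variety. For a proper, vertical, log smooth model with reduction of Cartier type, they identify Fontaine's operator with the Hyodo–Kato operator.

**Proposition 4.3.** *For all sufficiently large $p$ and all algebraic $\xi$ with $0<|\xi|_p<1$, the representation $V_{\xi,\mu}$ is potentially semistable. The space $D(V_{\xi,\mu})$ is the de Rham fibre $\mathcal H_\xi$ with the flag $(\Phi_j)$. Its monodromy operator is a non-zero multiple of $\mathcal N(\xi)$.*

*Proof.* By semistable reduction [KKMS], after a substitution $z=t^{e_0}$ and a finite extension $k$ of $E$, the family $\overline X$ extends to a projective semistable family $Y$ near $t=0$. Spread $Y$ out over a localization of $\mathcal O_k$. Take $p$ so large that:

- $p$ is unramified in $k$;
- $Y$ is semistable along $t=0$ over $\mathcal O_k\otimes\mathbb Z_p$, with locally free relative logarithmic de Rham cohomology;
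- the punctured disc $0<|z|_p<1$ lies in $U$.

Let $\mathcal N_Y(t)$ be the endomorphism of §4.2 on $H^{r-1}_{\mathrm{dR}}(Y_t)$. It converges for $|t|_p<1$, by Dwork's argument using the Frobenius structure.

Choose $\tau\in L$ with $\tau^{e_0}=\xi$. Let $\pi$ be a uniformizer of $L$, and let $W$ be the Witt ring of its residue field. Write $\tau=\pi^eu(\pi)$ with $e\ge1$ and $u\in W[[T]]^\times$.

Pull $Y$ back by $t=T^eu(T)$. This gives a proper, vertical, log smooth family over $W[[T]]$, of Cartier type, whose fibre at $T=\pi$ is a model of $Y_\tau$. Let $\mathcal M$ be its logarithmic de Rham cohomology in degree $r-1$. The Hyodo–Kato cohomology is $(\mathcal M/T\mathcal M)[1/p]$. Up to normalization, its monodromy operator is the residue $\mathrm{Res}$ of the connection.

By [HK, §5] and [Ts, §4.4], the Hyodo–Kato isomorphism is the value at $T=\pi$ of a trivialization $s$ of $\mathcal M$ over the completed divided power envelope of $\mathcal O_L$, with $p$ inverted. This trivialization satisfies

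$$s\equiv\mathrm{id}\pmod T,\qquad\nabla_{T\,d/dT}\circ s=s\circ\mathrm{Res}.$$

Therefore $s\,\mathrm{Res}\,s^{-1}$ is horizontal, with value $\mathrm{Res}$ at $T=0$. By uniqueness it equals $e\,\mathcal N_Y(T^eu(T))$. At $T=\pi$ we find that Fontaine's operator on $H^{r-1}_{\mathrm{dR}}(Y_\tau)$ is a non-zero multiple of $\mathcal N_Y(\tau)$.

The surjection $H^{r-1}(Y_t)\to\mathcal H_{t^{e_0}}$ is horizontal, so it carries $\mathcal N_Y(t)$ to $e_0\mathcal N(t^{e_0})$. It is also compatible with the comparison isomorphisms. Passing to this quotient and using Lemma 4.1 proves the proposition. ∎

## 5. Estimates

The first estimate concerns the parameters of Section 4.

**Lemma 5.1.** *Let $p\nmid2N$ be a prime with $|\delta|_p=1$, and put $R=p^{-2r/(p-1)}$. If $0<|\xi|_p<R$, then condition* (1) *holds at $\xi$ and $x(\xi)y(\xi)\ne0$. For two such points,*

$$|J(\xi)-J(\xi')|_p=|\xi-\xi'|_p.$$

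*Proof.* Let $\mathcal A$ be the ring of series $\sum f_kz^k\in\mathbb Q_p[[z]]$ with $|f_k|_p\le R^{-k}$ for all $k$. An element of $\mathcal A$ whose constant term is a unit is invertible in $\mathcal A$. Evaluation at $\xi$ is a homomorphism from $\mathcal A$ to the valuation ring.

Write $(1+\epsilon)_k=k!+\epsilon g(\epsilon)$ with $g\in\mathbb Z[\epsilon]$. Modulo $\epsilon^r$ we obtain

$$k!^{\,2r-1}c_k(\epsilon)\in\mathbb Z_p[\epsilon].$$

Since $v_p(k!)\le(k-1)/(p-1)$ for $k\ge1$, formula (3) gives $u_j-\epsilon^j\in z\mathcal A[\epsilon]$.

The matrix of the $u_j$ is thus congruent to the identity modulo $z\mathcal A$. Gaussian elimination over $\mathcal A$ proves (1) and shows that $x,y\in z\mathcal A$. By Proposition 4.2, $x/z$ and $y/z$ are units of $\mathcal A$. In particular $x(\xi)y(\xi)\ne0$.

It also follows that $J=\sum_{k\ge0}J_kz^{k+1}$ with $|J_0|_p=1$ and $|J_k|_p\le R^{-k}$. For $\xi\ne\xi'$,

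$$\frac{J(\xi)-J(\xi')}{\xi-\xi'}=J_0+\sum_{k\ge1}J_k\bigl(\xi^k+\xi^{k-1}\xi'+\cdots+\xi'^k\bigr).$$

Every term of the sum has absolute value less than one, so the right side is a unit. ∎

The second estimate is a counting statement. For a reduced fraction $\xi=a/c\in(0,1/2)$, put

$$\Pi(\xi)=ac(c-a)=\Pi_1(\xi)\,\Pi_2(\xi),$$

where $\Pi_1(\xi)$ is the product of the primes outside $S$ that divide $\Pi(\xi)$ exactly once. Call $\xi$ *regular* if $\Pi_2(\xi)\le c^{1/30}$. Call two distinct regular fractions $\xi,\xi'$ *linked* if

$$\Pi_1(\xi)\mid\Pi(\xi')\qquad\text{and}\qquad\Pi_1(\xi')\mid\Pi(\xi).$$

**Lemma 5.2.** *Among the fractions in $(0,1/2)$ with denominator at most $H$, only $O(H^{2-1/200})$ are not regular or are linked to a fraction with denominator at most $H$.*

*Proof.* Let $\mathcal W$ be the set of positive integers in which no prime outside $S$ has exponent one. The series $\sum_{w\in\mathcal W}w^{-s}$ converges for $s>1/2$.

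Suppose that $a/c$ is not regular and $H/2<c\le H$. Then one of the pairwise coprime integers $a$, $c$, $c-a$ has a divisor $w\in\mathcal W$ with $w>(H/2)^{1/90}$. The number of such fractions is at most

$$3H^2\sum_{\substack{w\in\mathcal W\\ w>(H/2)^{1/90}}}\frac1w\ll H^{2-1/180+\varepsilon}.$$

Summing over dyadic ranges bounds the number of fractions that are not regular.

Now let $\xi=a/c$ and $\xi'=a'/c'$ be linked, with $c,c'\le H$. Write $\Pi(\xi)/\Pi(\xi')=u/u'$ in lowest terms. Then $u\mid\Pi_2(\xi)$ and $u'\mid\Pi_2(\xi')$, so $u,u'\le H^{1/30}$. The primitive vector $(a,c,a',c')$ lies on the smooth cubic surface

$$u'X_0X_1(X_1-X_0)=uX_2X_3(X_3-X_2).\tag{5}$$

We claim that it lies on no line of this surface. Suppose that it does, and let $P\subset\mathbb C^4$ be the corresponding plane. The two sides of (5) restrict to the same non-zero cubic form on $P$. If one of the projections to $(X_0,X_1)$ and $(X_2,X_3)$ had rank one on $P$, this form would be a cube. The other projection would then have rank one with the same kernel, which is impossible.

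Hence $P$ is the graph of an invertible linear map. This map induces a Möbius transformation that permutes $0,1,\infty$ and sends $\xi$ to $\xi'$. The images of $(0,1/2)$ under the six such transformations are disjoint. So $\xi=\xi'$, a contradiction.

By (C), the number of linked pairs is $O(H^{1/15+52/27+\varepsilon})$. Both $2-1/180$ and $1/15+52/27$ are less than $2-1/200$. ∎

## 6. Proof of Theorems 2.1 and 2.2

*Proof of Theorem 2.2 (i).* On the $\beta$-line, consider the direct sum of the pull-backs of $\mathcal H$ by the maps $\beta\mapsto\alpha_i/\beta$. Let $\mathfrak m\subset\mathfrak g^m$ be the Lie algebra of its geometric monodromy group. It surjects onto each factor.

The local monodromy $g_i$ at $\beta=\alpha_i$ is conjugate to $h_1$ on the $i$-th summand and is trivial on the others. Since $h_1$ is not scalar, $(\mathrm{Ad}\,g_i-1)\mathfrak m$ is a non-zero subspace of the $i$-th factor. The intersection of $\mathfrak m$ with that factor is therefore a non-zero ideal of $\mathfrak g$. Hence $\mathfrak m=\mathfrak g^m$.

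Over a dense open set, this sheaf is a direct factor of the cohomology of a smooth projective family. By Deligne's theorem [D1, 4.2.9], the $\ell$-adic Lie algebra of its geometric monodromy is semisimple. Statement (A) now proves (i). ∎

*Proof of Theorem 2.2 (ii).* By (i) with $m=1$, all but finitely many rationals in $(0,1/2)$ are generic. Let $\Xi$ consist of the generic regular fractions that are not linked to a fraction of smaller or equal denominator. Lemma 5.2 gives the required bound for its complement. No two elements of $\Xi$ are linked.

Suppose that $\Xi$ is not independent. By Lemma 3.3 with $K=E$, there are distinct $\xi,\xi'\in\Xi$ with $\mathfrak g_\xi\simeq\mathfrak g_{\xi'}$.

Let $p\mid\Pi_1(\xi)$. Since $p$ is unramified in $E$, the point $\xi$ meets some $s\in\{0,1,\infty\}$ with multiplicity one at a prime $\mathfrak p\mid p$. By Lemma 3.2, the image of inertia contains a conjugate of $h_s$. This element is not scalar, so it acts non-trivially on $\mathfrak g_\xi$.

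Hence $V_{\xi'}$ is ramified at $\mathfrak p$, and Lemma 3.2 gives $p\mid\Pi(\xi')$. By symmetry $\xi$ and $\xi'$ are linked, a contradiction. ∎

*Proof of Theorem 2.2 (iii).* Choose $p_0\ge2rd+1$, larger than every prime of $S$, such that Proposition 4.3 and Lemma 5.1 apply to all $p>p_0$. If $\xi$ has degree at most $d$ and $0<|\xi|_p<1$, then

$$|\xi|_p\le p^{-1/d}<R.\tag{6}$$

When all $a_i=1/2$, we have $N=2$. The substitution $x_i\mapsto1/x_i$ then identifies $X_{1/z}$ with the quadratic twist of $X_z$ by $(-1)^rz$. In this case we may replace any point by its inverse, without affecting genericity or independence.

For $\xi\in\Xi$, after this replacement if necessary, choose $p>p_0$ and $\sigma:\overline{\mathbb Q}\to\overline{\mathbb Q}_p$ with $|\xi|_p<1$. Let $\mathfrak p$ be the place defined by $\sigma$, and put $\mu=\sigma|_E$.

*(a) Irreducibility.* Let $V$ be $V_{\xi,\lambda}$ or $V_{\xi,\mu}$. Its Weil–Deligne representation at $\mathfrak p$ has a regular nilpotent monodromy operator $\mathcal N$, by Lemma 3.2 or by Proposition 4.3.

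Let $K$ be any number field over which $V$ is defined, and let $q$ be the norm of $\mathfrak p$ in $K$. For some $c\neq0$, the Frobenius eigenvalues on $\ker\mathcal N^k$ are $c,cq,\ldots,cq^{k-1}$, for $1\le k\le r$.

Suppose that $W\subset V$ is a subrepresentation of dimension $k$, with $0<k<r$. Its Weil–Deligne representation is $\ker\mathcal N^k$. The character

$$\psi=(\det W)^r(\det V)^{-k}$$

therefore has Frobenius eigenvalue $q^{rk(k-r)/2}$ at $\mathfrak p$.

On the other hand, $\psi$ is de Rham and pure of weight zero. It thus comes from a unitary algebraic Hecke character [Se, Chapter III]. Its Frobenius eigenvalue at every finite place has absolute value one, a contradiction.

So the identity component $M$ of the Zariski closure of the Galois image acts irreducibly on $V$, and is reductive. Its derived Lie algebra lies in $\mathfrak g$ and contains a regular nilpotent. For $V_{\xi,\mu}$ the last point uses Tannaka duality: over $\overline{\mathbb Q}_p$, the fibre functor $D$ on representations of $M$ is isomorphic to the forgetful functor, and $\mathcal N$ is a tensor derivation. By (B) and the assumption $r\ne7$, the derived algebra is $\mathfrak g$ or $\mathfrak{sl}_2$.

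*(b) The point $\xi$ is generic for $\mu$.* Suppose that the derived algebra is $\mathfrak{sl}_2$. The Hodge filtration is an exact tensor filtration, so the flag $(\Phi_j)$ is stable under a Borel subgroup of $\mathrm{SL}_2$. The flag $(\mathcal N^jD)$ is stable under the Borel subgroup whose Lie algebra contains $\mathcal N$.

A maximal torus common to these two subgroups stabilizes each line spanned by an $e_j$. Its weights on $D$ are distinct, and $\mathcal N$ is a root vector. Hence $\mathcal Ne_j$ is proportional to $e_{j+1}$, so $x(\xi)=0$. This contradicts (6) and Lemma 5.1.

*(c) The point $\xi$ is generic for $\lambda$.* Otherwise, after enlarging $K$, the eigenvalues of every Galois element on $V_{\xi,\lambda}$ form a geometric progression. This is a closed condition on the characteristic polynomial, defined over $\mathbb Q$.

By (D) and Chebotarev's theorem, the condition holds on the Zariski closure of the image on $V_{\xi,\mu}$. By (b) it then holds on $G$. This is impossible, because $G$ has rank at least two.

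*(d) Independence.* Suppose that $\Xi$ is not independent. By (c) and Lemma 3.3, there are distinct $\xi,\xi'\in\Xi$ such that $V_{\xi',\lambda}$ is a twist of $V_{\xi,\lambda}$. Choose $\sigma$ for $\xi$ as above.

Some element of inertia at $\mathfrak p$ then acts on $V_{\xi',\lambda}$ with a single Jordan block. By Lemma 3.2, $\xi'$ reduces to a point $s\in\{0,1,\infty\}$ for which $h_s$ has a single Jordan block. This excludes $s=1$. It allows $s=\infty$ only if all $a_i$ are equal, and hence equal to $1/2$. In that case we replace $\xi'$ by its inverse. We may therefore assume that $|\xi'|_p<1$. By (b), both points are generic for $\mu$.

The function $\mathrm{tr}(g)\,\mathrm{tr}(g^{-1})$ takes the same values on $V_{\xi,\lambda}$ and $V_{\xi',\lambda}$. By (D) and Chebotarev's theorem, the same is true for $\mu$. So the two points are not independent for $\mu$, and Lemma 3.3 gives

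$$V_{\xi',\mu}\simeq V_{\xi,\mu}\otimes\eta$$

for a character $\eta$.

The character $\eta$ occurs in $V_{\xi',\mu}\otimes V_{\xi,\mu}^\vee$, so it is potentially semistable. Its monodromy operator is zero. Applying $D$ gives an isomorphism that respects the monodromy operators and the Hodge flags. By Proposition 4.3, $J(\xi)=J(\xi')$. By (6) and Lemma 5.1, $\xi=\xi'$.

The two original points are thus equal or inverse to each other. Both lie in the complex unit disc, so they are equal, a contradiction. ∎

*Proof of Theorem 2.1.* Let $\xi_1,\ldots,\xi_m\in\Xi$ be distinct. Apply (O) in degree $r-1$ to

$$X=X_0\sqcup X_{\xi_1}\sqcup\cdots\sqcup X_{\xi_m}.$$

By Theorem 2.2, the image of $M_\ell$ in $\prod\mathrm{GL}(\mathcal H_{\xi_i})$ contains $G^m$. Since $G$ is perfect, the same holds for the derived group of $M_\ell$. This derived group fixes $\omega_0$, because $H^{r-1}(X_0)^\chi$ is one-dimensional by the Künneth formula.

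Let $P$ be a polynomial over $\overline{\mathbb Q}$ that vanishes at the numbers

$$\theta^sF(\xi_i)=\frac{\langle\gamma_{\xi_i},\theta^s\omega\rangle}{\langle\gamma_0,\omega_0\rangle}\qquad(1\le i\le m,\ 0\le s<\rho).$$

Clearing the denominator gives a polynomial relation among periods of $X$. By (O), the polynomial $P$ vanishes at

$$\bigl(\kappa^{-1}\langle\gamma_{\xi_i},g_i\,\theta^s\omega\rangle\bigr)_{i,s}\qquad\text{for all }(g_1,\ldots,g_m)\in G(\mathbb C)^m.\tag{7}$$

By Lemma 3.1, $\gamma_{\xi_i}$ is a non-zero linear form on $\mathcal H_{\xi_i}$, and the $\theta^s\omega$ with $0\le s<r$ give coordinates on the dual space.

For $G=\mathrm{SL}_r$ or $\mathrm{Sp}_r$, the orbit of a non-zero vector is dense. For $G=\mathrm{SO}_r$, it is dense in a level set of a non-degenerate quadratic form. That form involves the last coordinate, so the level set projects dominantly onto the first $r-1$ coordinates.

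In every case the points (7) are Zariski dense in $\mathbb C^{m\rho}$. Hence $P=0$. ∎
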